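\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[paper=a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\avg}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbf{R}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\hh}{\mathbf{h}}
\DeclareMathOperator{\lin}{line}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}

\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\begin{document}

\title{A direct proof of the formulas for non-interlacing\\ peakon solutions of the Geng--Xue equation}
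\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of Shuaib and Lundmark's
  formulas for the pure peakon solutions of the Geng--Xue equation,
  with the peakons of the two components in arbitrary order.
  In suitable variables the graphs of the components are polygons,
  and the peakon ODEs say that neighbouring edges solve the same Riccati equation.
  The superposition principle for this equation gives one formula covering all cases.
  The interlacing solution, on which the original proof is built,
  comes out as a special case.
  We also show that the parameters in the formulas correspond bijectively to the initial data.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The integrable system
\begin{equation}
  \label{eq:GX}
  \begin{gathered}
    m_t + (m_xu + 3mu_x)v = 0
    ,\qquad
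    n_t + (n_xv + 3nv_x)u = 0
    ,\\
    m = u - u_{xx}
    ,\qquad
    n = v - v_{xx}
  \end{gathered}
\end{equation}
was found in 2009 by Geng and Xue~\cite{GX}.
It is a two-component version of Novikov's equation~\cite{Novikov},
and it shares with the Camassa--Holm equation~\cite{CH} the property of having
\emph{multipeakon} solutions. These are the weak solutions
\begin{equation}
  u(x,t) = \sum_i m_i(t) \, e^{-\abs{x - x_i(t)}}
  ,\qquad
  v(x,t) = \sum_j n_j(t) \, e^{-\abs{x - y_j(t)}}
  ,
\end{equation}
with finitely many terms, whose positions and amplitudes obey
\begin{equation}
  \label{eq:ode}
  \begin{aligned}
    \dot x_i &= (uv)(x_i)
    ,&\qquad
    \dot m_i &= m_i \, (u v_x - 2 u_x v)(x_i)
    ,\\
    \dot y_j &= (uv)(y_j)
    ,&
    \dot n_j &= n_j \, (u_x v - 2 u v_x)(y_j)
    .
  \end{aligned}
\end{equation}
At a peak, a derivative is to be read as the mean of the two one-sided derivatives.

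By a \emph{configuration} we mean a choice of distinct positions and positive amplitudes
(the \emph{pure peakon} case).
A maximal run of consecutive peakons belonging to~$u$ is an \emph{$X$-group},
and one belonging to~$v$ is a \emph{$Y$-group}.
The configuration is \emph{interlacing} if every group is a singleton.
Nothing moves if there is just one group, and the system is symmetric in $u$ and~$v$,
so we take the number of groups to be $G \ge 2$, with an $X$-group on the far left.

Lundmark and Szmigielski~\cite{LS16,LS17} solved~\eqref{eq:ode}
in the interlacing case with $G$ even, by means of an inverse spectral problem.
The solution for arbitrary configurations is due to Shuaib and Lundmark~\cite{SL}.
They embed the configuration in a larger interlacing one,
and remove the extra peakons one at a time by singular limits in the spectral data.
At each step, the effect of the limit on every other peakon has to be determined.
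This leads to many cases, depending on the type and size of a group,
on its location relative to the removed peakon and to the two ends, and on the parity of~$G$.
We know of no other proof of their theorem.

Our purpose here is to prove that theorem directly.
We follow the edges of the graphs of $U = e^x u$ and $V = e^x v$,
which are piecewise affine functions of $\xi = \frac12 e^{2x}$.
Across an $X$-group, $V$ is a single affine function,
and the ODEs for that group turn out to say that
\begin{equation}
  \label{eq:idea}
  \dot w + (w' V - w V') \, w
\end{equation}
is the same for all edges~$w$ of~$U$ which meet the group.
So these edges solve one Riccati equation.
In homogeneous coordinates this is a linear $3 \times 3$ system,
and all the edges, however many, are constant linear combinations of three particular solutions.

Two further ingredients complete the proof.
A residue computation provides the three solutions (Lemma~\ref{lem:matrix}),
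and one step of a continued fraction expansion shows that all initial data are reached
(Lemma~\ref{lem:bijection}).
Nothing from \cite{LS16,LS17,SL} is assumed.
Beyond elementary algebra and uniqueness for ODEs,
we only use Cauchy's determinant and the Cauchy--Binet formula.

\begin{remark}
  Several of the ideas have precedents.
  Lundmark and Shuaib~\cite[Remarks 4.6 and~4.7]{ghost} used a Riccati equation and linear superposition
  to find the characteristic curves of Camassa--Holm multipeakons.
  Chang, Hu and Li~\cite[Section~2]{CHL} verified the Degasperis--Procesi peakon formulas
  directly by determinant identities,
  and their closed forms for partial sums are analogues of our functions~$w_k$.
  The effective position and amplitude of a group come from~\cite[Section~11]{SL}.
  The matrices $\Gamma$ and~$\Gamma^*$ below are discrete versions of the solutions of the
  Riemann--Hilbert problems for Cauchy biorthogonal polynomials
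  of Bertola, Gekhtman and Szmigielski~\cite{BGS},
  and the way we differentiate them is the usual dressing argument~\cite{ZS}.
  The continued fraction step goes back to Stieltjes~\cite{Stieltjes},
  whose theory was applied to peakons by Beals, Sattinger and Szmigielski~\cite{BSS};
  similar transformations of measures are used for Nikishin systems~\cite{FL}.
\end{remark}

The article is arranged as follows.
Sections~\ref{sec:review} and~\ref{sec:notation} set up the notation,
and Section~\ref{sec:example} shows the method on the smallest case.
In Section~\ref{sec:formulas} we state the theorem and match it with the lists of formulas in~\cite{SL}.
The whole proof is in Section~\ref{sec:proofs}.

\section{Review of notation for the spectral data}
\label{sec:review}

The notation in this section is that of~\cite{SL}.
Put $A = \lfloor G/2 \rfloor$ and $B = \lfloor (G-1)/2 \rfloor$.
By \emph{spectral data} we mean numbers
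\begin{equation}
  0 < \lambda_1 < \dots < \lambda_A
  ,\qquad
  0 < \mu_1 < \dots < \mu_B
  ,\qquad
  a_1, \dots, a_A, b_1, \dots, b_B > 0
  .
\end{equation}
The $\lambda_n$ and $\mu_n$ are constant, while
\begin{equation}
  \label{eq:time}
  a_n(t) = a_n(0) \, e^{t/\lambda_n}
  ,\qquad
  b_n(t) = b_n(0) \, e^{t/\mu_n}
  .
\end{equation}

\begin{definition}
  For $I \subseteq \{1,\dots,A\}$ and $J \subseteq \{1,\dots,B\}$,
  let $\Delta_I$ and $\widetilde\Delta_J$ be the Vandermonde products of
  $(\lambda_n)_{n \in I}$ and $(\mu_n)_{n \in J}$,
  and write $a_I = \prod_{n \in I} a_n$ and so on.
  For integers $i,j,r,s$, let
  \begin{equation}
    \label{eq:J}
    \J_{ij}^{rs} = \sum_{\abs{I} = i} \, \sum_{\abs{J} = j}
    \Psi_{IJ} \, \lambda_I^r a_I \, \mu_J^s b_J
    ,\qquad
    \Psi_{IJ} = \frac{\Delta_I^2 \, \widetilde\Delta_J^2}{\prod_{n \in I, \, m \in J} (\lambda_n + \mu_m)}
    .
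  \end{equation}
  Empty products are~$1$ and empty sums are~$0$.
\end{definition}

\section{Additional notation for the groups}
\label{sec:notation}

We number the groups $k = 1, \dots, G$ \emph{from the right}, regardless of type.
Group~$k$ has $N = N_k \ge 1$ peakons, numbered $i = 1, \dots, N$ from the left.
If such a peakon has position~$x$ and amplitude~$m$, we describe it by
\begin{equation}
  Z_{k,i} = \tfrac12 e^{2x}
  ,\qquad
  W_{k,i} = 2 m e^{-x}
  .
\end{equation}
(In~\cite{SL} these are called $X,Q$ in $X$-groups and $Y,P$ in $Y$-groups.)
We often drop the index~$k$.

\begin{definition}
  An integer $k$ has \emph{type~$X$} if $G-k$ is even, and \emph{type~$Y$} otherwise.
  Define pairs of integers~$\nu_k$ by $\nu_0 = (0,0)$, with $\nu_k - \nu_{k-1}$ equal to
  $(0,1)$ for $k$ of type~$X$ and $(1,0)$ for $k$ of type~$Y$. Let
  \begin{equation}
    f_k = \J^{00}_{\nu_k}
    ,\qquad
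    g_k = \J^{11}_{\nu_{k-2}}
    ,\qquad
    (h_k, \tilde h_k) =
    \begin{cases}
      (\J^{10}_{\nu_k}, \J^{01}_{\nu_k}), & \text{$k$ of type $X$},\\
      (\J^{01}_{\nu_k}, \J^{10}_{\nu_k}), & \text{$k$ of type $Y$}.
    \end{cases}
  \end{equation}
  With group~$k$ we associate the vectors
  \begin{equation}
    \ff = (f_{k+1}, f_k, f_{k-1})
    ,\qquad
    \gb = (g_{k+1}, g_k, g_{k-1})
    ,\qquad
    \hh = (h_k, \tilde h_{k-1}, h_{k-2})
    .
  \end{equation}
\end{definition}

Since $\nu_{G-1} = (A,B)$,
\begin{equation}
  \label{eq:positivity}
  \text{$f_k$, $g_{k+2}$, $h_k$, $\tilde h_k$ are positive for $0 \le k \le G-1$, and zero for all other~$k$.}
\end{equation}
For $k=0$ they equal~$1$.

\begin{definition}
  The \emph{internal parameters} of group~$k$ are constants
  \begin{equation}
    \label{eq:constraint-within}
    0 \le \sigma_0 < \dots < \sigma_{N-1} < \infty
    ,\qquad
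    0 < T_1 < \dots < T_N \le \infty
    ,
  \end{equation}
  where $\sigma_0 > 0$ if and only if $k = G$, and $T_N < \infty$ if and only if $k = 1$.
  Adjacent groups must satisfy
  \begin{equation}
    \label{eq:constraint-between}
    \sigma_{k+1,N_{k+1}-1} < T_{k,1}
    ,\qquad
    1 \le k < G
    .
  \end{equation}
\end{definition}

For vectors with three entries we write
$\alpha \wedge \beta = (\alpha_1 \beta_2 - \alpha_2 \beta_1, \, \alpha_1 \beta_3 - \alpha_3 \beta_1, \, \alpha_2 \beta_3 - \alpha_3 \beta_2)$.

\begin{definition}
  \label{def:ell}
  In each group, let $T_0 = S_0 = 0$, let $S_i = S_{i-1} + \sigma_{i-1}(T_i - T_{i-1})$ when $T_i$ is finite,
  and let $R_i = \sigma_i T_i - S_i$ for $0 \le i < N$. Put
  \begin{equation}
    \label{eq:ell}
    \ell_i = (1, \sigma_i, R_i) \quad (0 \le i < N)
    ,\qquad
    \ell_N =
    \begin{cases}
      (0,1,T_N), & k = 1,\\
      (0,0,1), & k > 1,
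    \end{cases}
  \end{equation}
  and $c_i = \ell_{i-1} \wedge \ell_i$ for $1 \le i \le N$.
\end{definition}

The $\ell_i$ and the $c_i$ will be homogeneous coordinates of edges and corners, respectively.
Note that $R_0 = 0$ and $R_i - R_{i-1} = (\sigma_i - \sigma_{i-1}) T_i$, and that
\begin{equation}
  \label{eq:c}
  c_i = (\sigma_i - \sigma_{i-1}) \, (1, T_i, S_i) \quad (1 \le i < N)
  ,\qquad
  c_N =
  \begin{cases}
    (1,T_N,S_N), & k = 1,\\
    (0,1,\sigma_{N-1}), & k > 1.
  \end{cases}
\end{equation}

\section{An example of the proof technique}
\label{sec:example}

\begin{example}[Two groups]
  For $G=2$ the spectral data are just $\lambda$ and~$a$, with $\dot a = a/\lambda$.
  It will turn out that $V = \xi/a$ across the $X$-group and $U = a/\lambda$ across the $Y$-group.
  The remaining edges of $U$ and of~$V$ are, respectively,
  \begin{equation*}
    w = \frac{\xi + R_i/\lambda}{\lambda \sigma_i + R_i/a}
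    \qquad\text{and}\qquad
    w = \frac{\xi + R_i}{a + \sigma_i}
    ,
  \end{equation*}
  each with the parameters of its own group, together with a final horizontal edge $V = T_N$.
  For the first family, \eqref{eq:idea} equals $\dot w - w(0) w/a$,
  which vanishes whatever $\sigma_i$ and $R_i$ are.
  For the second family, the corresponding expression $\dot w + (a/\lambda) w' w$ vanishes too.
  The peakons are found by subtracting consecutive edges. In the $Y$-group, for $i<N$,
  \begin{equation*}
    \frac{\xi + R_{i-1}}{a + \sigma_{i-1}} - \frac{\xi + R_i}{a + \sigma_i}
    = W_i \, (\xi - Z_i)
    ,\qquad
    W_i = \frac{\sigma_i - \sigma_{i-1}}{(a + \sigma_{i-1})(a + \sigma_i)}
    ,\quad
    Z_i = T_i a + S_i
    .
  \end{equation*}
\end{example}

\section{Solution formulas}
\label{sec:formulas}

\begin{theorem}
  \label{thm:main}
  Fix $G \ge 2$ and the group sizes $N_1, \dots, N_G$.
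  Given spectral data and internal parameters, let
  \begin{equation}
    \label{eq:main}
    Z_{k,i} = \frac{c_i \cdot \ff}{c_i \cdot \gb}
    ,\qquad
    W_{k,i} = \frac{h_{k-1} \, (c_i \cdot \gb)}{(\ell_{i-1} \cdot \hh)(\ell_i \cdot \hh)}
    ,\qquad
    1 \le k \le G
    ,\quad
    1 \le i \le N_k
    .
  \end{equation}
  \begin{enumerate}
  \item[(a)] For every $t \in \R$ these formulas define a configuration with the prescribed ordering,
    and with the time dependence~\eqref{eq:time} they solve the peakon ODEs~\eqref{eq:ode}.
  \item[(b)] Every configuration with this ordering is obtained at $t=0$
    from exactly one choice of spectral data and internal parameters.
  \end{enumerate}
  Hence \eqref{eq:main} is the general pure peakon solution.
  Every such solution exists for all time, without collisions.
\end{theorem}

The rest of this section, which is not needed for the proof,
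translates~\eqref{eq:main} into the formulas listed in \cite[Sections 5 and~8]{SL}.
The $j$th group of a given type from the right has the following indices:
\begin{equation*}
  \begin{array}{l|ll}
    & \text{$X$-group} & \text{$Y$-group} \\ \hline
    G = 2K & k = 2j, \quad \nu_k = (j,j) & k = 2j-1, \quad \nu_k = (j,j-1) \\
    G = 2K+1 & k = 2j-1, \quad \nu_k = (j-1,j) \quad & k = 2j, \quad \nu_k = (j,j)
  \end{array}
\end{equation*}

\subsection{Typical groups}

For $1 < k < G$, the quantities $\sigma_i$, $T_i$, $S_i$, $R_i$ with $i<N$ are those of~\cite{SL},
where the differences $\tau_i = T_i - T_{i-1}$ are used as parameters.
With $H_i = h_k + \sigma_i \tilde h_{k-1} + R_i h_{k-2}$, we get for $i < N$
\begin{equation}
  \label{eq:typical}
  Z_i = \frac{f_{k+1} + T_i f_k + S_i f_{k-1}}{g_{k+1} + T_i g_k + S_i g_{k-1}}
  ,\qquad
  W_i = \frac{(\sigma_i - \sigma_{i-1}) \, h_{k-1} \, (g_{k+1} + T_i g_k + S_i g_{k-1})}{H_{i-1} H_i}
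  ,
\end{equation}
and for the last peakon, or a singleton,
\begin{equation}
  \label{eq:typical-last}
  Z_N = \frac{f_k + \sigma_{N-1} f_{k-1}}{g_k + \sigma_{N-1} g_{k-1}}
  ,\qquad
  W_N = \frac{h_{k-1} \, (g_k + \sigma_{N-1} g_{k-1})}{h_{k-2} \, H_{N-1}}
  .
\end{equation}

\subsection{The rightmost group}

For $k=1$ the parameters $\tau_i$ are defined as above, and there is one more, $D = T_N - T_{N-1}$.
Here $\gb = (1,0,0)$ and $\hh = (h_1,1,0)$, so $Z_i = f_2 + T_i f_1 + S_i$ for all~$i$, and
\begin{equation}
  W_i = \frac{\sigma_i - \sigma_{i-1}}{(h_1 + \sigma_{i-1})(h_1 + \sigma_i)} \quad (i < N)
  ,\qquad
  W_N = \frac{1}{h_1 + \sigma_{N-1}}
  .
\end{equation}

\subsection{The leftmost group}

Let $L = \lambda_1 \dotsm \lambda_A$ and $M = \mu_1 \dotsm \mu_B$.
For $k=G$, the parameters $C$ and~$\tau_i$ of~\cite{SL} are given by
\begin{equation}
  \frac{C}{M} = \frac{1}{\sigma_0} - \frac{1}{\sigma_1}
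  ,\qquad
  \tau_1 = \Bigl( 1 - \frac{\sigma_0}{\sigma_1} \Bigr) T_1
  ,\qquad
  \tau_1 + \dots + \tau_i = T_i \quad (2 \le i < N)
  ,
\end{equation}
where for a singleton we omit the last two equations and read $1/\sigma_1$ and $1/\tau_1$ as~$0$.
Then $R_1 = \sigma_1 \tau_1$, so all the $R_i$, and the $S_i$ with $i \ge 2$, agree with those of~\cite{SL}.
The peakons with $i \ge 2$ are given by \eqref{eq:typical} and~\eqref{eq:typical-last},
with $f_{G+1} = f_G = h_G = 0$.
For the first peakon, $c_1$ is proportional to
$\bigl( \frac{C}{M \tau_1}, \frac{1}{\sigma_1} + \frac{C}{M}, 1 \bigr)$.
Since $g_{G+1} = M \tilde h_{G-1} = L h_{G-1}$ and $g_G = M h_{G-2}$, this gives
\begin{equation}
  Z_1 = \frac{f_{G-1}}{g_{G-1} + \frac{1}{\sigma_1} g_G + C \bigl( h_{G-2} + \frac{1}{\tau_1} \tilde h_{G-1} \bigr)}
  ,\qquad
  W_1 = \frac{M}{L} \left( \frac{g_{G-1} + \frac{1}{\sigma_1} g_G}{h_{G-2} + \frac{1}{\tau_1} \tilde h_{G-1}} + C \right)
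  .
\end{equation}

\subsection{The constraints}

In terms of these parameters, \eqref{eq:constraint-within} says that
$C$, $D$ and all~$\tau_i$ are positive, that $0 < \sigma_1 < \dots < \sigma_{N-1}$ in each group,
and that $\tau_1 M < C \sigma_1 \tau_2$ in the leftmost group if $N_G \ge 3$ (this is $T_1 < T_2$).
In~\eqref{eq:constraint-between}, a leftmost singleton contributes $\sigma_0 = M/C$
and a rightmost singleton contributes $T_1 = D$, while any other singleton makes the condition void.
These are precisely the constraints in~\cite[Section~3]{SL}.

\begin{remark}
  The large-time asymptotics in \cite[Sections 7 and~10]{SL} are found by picking out
  the dominant exponentials in these same formulas. We do not repeat that computation.
\end{remark}

\section{Proofs}
\label{sec:proofs}

\subsection{Method of the proof: following the edges}

For any configuration, $U = e^x u$ and $V = e^x v$ are the sums of
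$W_{k,i} \min(\xi, Z_{k,i})$ over the $X$-peakons and the $Y$-peakons, respectively,
where $\xi = \frac12 e^{2x}$.
Their affine pieces, extended to all real~$\xi$, will be called \emph{edges}.
A prime denotes $\partial/\partial\xi$, and a dot $\partial/\partial t$ at fixed~$\xi$.
For affine functions, the Wronskian
\begin{equation*}
  [w, \hat w] = w' \hat w - w \hat w'
\end{equation*}
does not depend on~$\xi$.

Let $\bar w_{k,0}, \dots, \bar w_{k,N}$ be the edges, from left to right,
which meet at the peaks of group~$k$.
Let $\bar w_{k-1}$ be the edge of the \emph{other} component which passes over that group. Then
\begin{subequations}
  \label{eq:edges}
  \begin{gather}
    \label{eq:edges-jump}
    \bar w_{k,i-1} - \bar w_{k,i} = W_{k,i} \, (\xi - Z_{k,i})
    ,\\
    \label{eq:edges-match}
    \bar w_{k,0} = \bar w_k \quad (k < G)
    ,\qquad
    \bar w_{k,N_k} = \bar w_{k-2} \quad (k > 1)
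    ,\\
    \label{eq:edges-ends}
    \bar w_{G,0}(0) = \bar w_{G-1}(0) = 0
    ,\qquad
    \bar w_{1,N_1}' = \bar w_0' = 0
    .
  \end{gather}
\end{subequations}
These relations determine the edges:
in each component they prescribe the successive differences,
the value of the first edge at $\xi=0$, and the slope of the last edge.

\begin{lemma}
  \label{lem:riccati}
  A time-dependent configuration solves~\eqref{eq:ode} if and only if, for each~$k$, the function
  \begin{equation}
    \label{eq:riccati}
    \dot w + [w, \bar w_{k-1}] \, w
  \end{equation}
  is the same for $w = \bar w_{k,0}, \dots, \bar w_{k,N}$.
\end{lemma}

\begin{proof}
  By symmetry it is enough to consider an $X$-peakon $(Z,W)$.
  Since $u_x = e^x U' - u$ and $v_x = e^x V' - v$, its equations in~\eqref{eq:ode} become
  \begin{equation*}
    \dot Z = UV
    ,\qquad
    \dot W = W \, (UV' - 2U'V)
    ,
  \end{equation*}
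  with $U$, $V$ and their mean slopes $U'$, $V'$ evaluated at~$Z$.
  The two edges at this peak have difference $d = W(\xi - Z)$ and mean $s = U + U'(\xi - Z)$.
  The difference between their values of~\eqref{eq:riccati} is therefore
  \begin{equation*}
    \dot d + [d, \bar w_{k-1}] \, s + [s, \bar w_{k-1}] \, d
    = W \, (UV - \dot Z) + \bigl( \dot W - W (UV' - 2U'V) \bigr) (\xi - Z)
    .
    \qedhere
  \end{equation*}
\end{proof}

\subsection{Preparations}

We now construct solutions of the Riccati equations from the spectral data.
A row vector~$\rho$ with $\rho_2 > 0$ represents the affine function
$\lin(\rho) = (\rho_1 \xi + \rho_3)/\rho_2$. Put
\begin{equation}
  \rho^X_{ij} = \bigl( \J^{02}_{i,j-1}, \, \J^{10}_{ij}, \, \J^{-1,1}_{i+1,j} \bigr)
  ,\qquad
  \rho^Y_{ij} = \bigl( \J^{20}_{i-1,j}, \, \J^{01}_{ij}, \, \J^{1,-1}_{i,j+1} \bigr)
  .
\end{equation}
With $\rho = \rho^X$ or $\rho = \rho^Y$ according to the type of~$k$, define
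\begin{equation}
  w_k = \lin(\rho_{\nu_k}) \quad (0 \le k \le G-1)
  ,\qquad
  E_k = \frac{1}{h_{k-1}}
  \begin{pmatrix} \rho_{\nu_k} \\ \rho_{\nu_{k-1}} \\ \rho_{\nu_{k-2}} \end{pmatrix}
  \quad (1 \le k \le G)
  .
\end{equation}
The middle column of the $3 \times 3$ matrix $E_k$ is $\hh^T / h_{k-1}$.
At the two ends, $\nu_0 = (0,0)$ and $\nu_{G-1} = (A,B)$ give
\begin{equation}
  \label{eq:ends}
  \begin{aligned}
    w_0' &= 0, &\qquad& \text{the first column of $E_1$ is $(1,0,0)^T$},\\
    w_{G-1}(0) &= 0, && \text{the third column of $E_G$ is $(0,0,h_{G-1}/g_{G+1})^T$}.
  \end{aligned}
\end{equation}
Here we used that $\J^{rs}_{AB}$ has only one term, so that $\J^{-1,1}_{AB} \J^{11}_{AB} = (\J^{01}_{AB})^2$.

\begin{lemma}
  \label{lem:matrix}
  Let $1 \le k \le G$.
  \begin{enumerate}
  \item[(a)] We have $\det E_k = 1$ and
    \begin{equation}
      \label{eq:inverse}
      E_k^{-1} = \frac{1}{h_{k-1}}
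      \begin{pmatrix}
        f_{k-1} & -f_k & f_{k+1} \\
        {*} & {*} & {*} \\
        g_{k-1} & -g_k & g_{k+1}
      \end{pmatrix}
      .
    \end{equation}
  \item[(b)] If $\ell$ is a constant row vector with $\ell \cdot \hh > 0$, and $w = \lin(\ell E_k)$,
    then $\dot w + [w, w_{k-1}] \, w$ does not depend on~$\ell$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The exchange $(\lambda,a,i,r) \leftrightarrow (\mu,b,j,s)$ swaps the two types,
  so we may assume that $k$ has type~$X$.

  \emph{Residues.}
  Let $p = \prod_{n \in I} (\lambda_n - z)$ and $q = \prod_{n \in J} (\mu_n + z)$,
  and let $\avg{F}_{ij}^{rs}$ be the sum~\eqref{eq:J} with a factor $F = F(p,q)$ inserted in each term.
  Adjoining a new index~$n$ to~$I$ multiplies $\Psi_{IJ}$ by $(p^2/q)(\lambda_n)$,
  and adjoining it to~$J$ multiplies $\Psi_{IJ}$ by $(q^2/p)(-\mu_n)$.
  Hence, for $\varepsilon \in \{0,1\}$ and all integers $i,j$,
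  \begin{equation}
    \label{eq:residues}
    \begin{aligned}
      \Res_{z = \lambda_n} \avg{q^\varepsilon/p}^{rs}_{i+1,j}
      &= -\lambda_n^r a_n \, \avg{p \, q^{\varepsilon-1}}^{rs}_{ij}(\lambda_n)
      ,\\
      \Res_{z = -\mu_n} \avg{p^\varepsilon/q}^{rs}_{i,j+1}
      &= \mu_n^s b_n \, \avg{q \, p^{\varepsilon-1}}^{rs}_{ij}(-\mu_n)
      .
    \end{aligned}
  \end{equation}
  (On the right, the terms whose index set already contains~$n$ vanish.)

  Call a row~$\psi$, or a column~$\phi$, of three rational functions of~$z$ \emph{good}
  if its entries have no finite poles except possibly the following simple ones:
  \begin{equation*}
    \begin{aligned}
      \Res_{-\mu_n} \psi_2 &= \mu_n b_n \, \psi_1(-\mu_n)
      ,&\qquad
      \Res_{\lambda_n} \psi_3 &= -a_n \, \psi_2(\lambda_n)
      ,\\
      \Res_{-\mu_n} \phi_1 &= -\mu_n b_n \, \phi_2(-\mu_n)
      ,&
      \Res_{\lambda_n} \phi_2 &= a_n \, \phi_3(\lambda_n)
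      .
    \end{aligned}
  \end{equation*}
  The product $\psi\phi$ of a good row and a good column is a polynomial, because the residues cancel.
  So is the determinant of three good rows, because each residue of a column is a multiple of the preceding column.
  By~\eqref{eq:residues}, the following are good:
  \begin{align*}
    \psi_{ij} &= \bigl( \avg{q}^{01}_{i,j-1}, \ \avg{p/q}^{01}_{ij}, \ \avg{1/p}^{01}_{i+1,j} \bigr)
    ,\\
    \phi_{ij} &= \bigl( \avg{1/q}^{01}_{i,j+1}, \ -\avg{q/p}^{01}_{ij}, \ \avg{p}^{01}_{i-1,j} \bigr)^T
    ,\\
    \chi_{ij} &= \bigl( -z \avg{1/q}^{10}_{i,j+1}, \ -\avg{q/p}^{10}_{ij}, \ z \avg{p}^{10}_{i-1,j} \bigr)^T
    .
  \end{align*}
  Since $p(0) = \lambda_I$ and $q(0) = \mu_J$, we have $\psi_{ij}(0) = \rho^X_{ij}$ and
  $\phi_{ij}(0) = (\J^{00}_{i,j+1}, *, \J^{11}_{i-1,j})^T$.

  \emph{Proof of (a).}
  Fix $(i,j) = \nu_{k-1}$, so that $\nu_k = (i,j+1)$ and $\nu_{k-2} = (i-1,j)$.
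  Write $E = E_k$ and $h = h_{k-1} = \J^{01}_{ij}$, and set
  \begin{equation*}
    \Gamma = \frac1h \begin{pmatrix} \psi_{i,j+1} \\ \psi_{ij} \\ \psi_{i-1,j} \end{pmatrix}
    ,\qquad
    \Gamma^* = \frac1h \bigl( \phi_{i,j-1}, \ -\phi_{ij}, \ \phi_{i+1,j} \bigr)
    .
  \end{equation*}
  Then $\Gamma(0) = E$, and $\Gamma^*(0)$ is the right-hand side of~\eqref{eq:inverse}.
  As $z \to \infty$ we have $p \sim (-z)^{\abs{I}}$ and $q \sim z^{\abs{J}}$.
  With $\Lambda = \diag\bigl( z^j, (-z)^i z^{-j}, (-z)^{-i} \bigr)$, this gives
  \begin{equation}
    \label{eq:infinity}
    \Gamma \Lambda^{-1} = \Id + O(1/z)
    ,\qquad
    \Lambda \Gamma^* = \Id + O(1/z)
    ,\qquad
    \Lambda \chi_{ij} = O(1)
    .
  \end{equation}
  The polynomials $\det \Gamma$ and $\Gamma \Gamma^*$ thus tend to $1$ and~$\Id$,
  so they equal $1$ and~$\Id$. Setting $z=0$ proves~(a).

  \emph{Proof of (b).}
  Write $\Gamma = E \, (\Id + z \Omega + O(z^2))$ near $z=0$, and let $\Pi = \diag(0,1,0)$.
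  Differentiating the residue conditions for the rows of~$\Gamma$,
  with $\dot a_n = a_n/\lambda_n$ and $\dot b_n = b_n/\mu_n$,
  shows that the rows of $z \dot\Gamma + \Gamma \Pi$ are good.
  So $(z \dot\Gamma + \Gamma \Pi) \, \Gamma^*$ is a polynomial.
  It is bounded by~\eqref{eq:infinity}, since $\dot\Gamma \Lambda^{-1} = O(1/z)$,
  and therefore equals its value $E \Pi E^{-1}$ at $z=0$.
  Comparing coefficients of~$z$ in $z \dot\Gamma + \Gamma \Pi = E \Pi E^{-1} \Gamma$, we obtain
  \begin{equation}
    \label{eq:linear}
    \dot E = E \, (\Pi \Omega - \Omega \Pi)
    .
  \end{equation}
  Likewise $\Gamma \chi_{ij}$ is a bounded polynomial, so its coefficient of~$z$ vanishes.
  As $\chi_{ij}(0) = (0,-h,0)^T$, this gives
  \begin{equation*}
    \Omega_{12} = -\J^{1,-1}_{i,j+1}/h = -w_{k-1}(0)
    ,\qquad
    \Omega_{32} = \J^{20}_{i-1,j}/h = w_{k-1}'
    .
  \end{equation*}
  For the row $\rho = \ell E$, equation~\eqref{eq:linear} now reads
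  \begin{equation*}
    \dot\rho_1 = \rho_2 \, \Omega_{21}
    ,\qquad
    \dot\rho_2 = [\rho_1 \xi + \rho_3, \, w_{k-1}]
    ,\qquad
    \dot\rho_3 = \rho_2 \, \Omega_{23}
    .
  \end{equation*}
  Hence $w = \lin(\rho)$ satisfies $\dot w + [w, w_{k-1}] \, w = \Omega_{21} \xi + \Omega_{23}$.
\end{proof}

We record two consequences of part~(a).
Since $\det E_k = 1$, the cross product of $\ell E_k$ and $\hat\ell E_k$ is
$(\ell \times \hat\ell) (E_k^{-1})^T = (c \cdot \ff, \, *, \, c \cdot \gb)/h_{k-1}$,
where $c = \ell \wedge \hat\ell$. Therefore
\begin{equation}
  \label{eq:difference}
  \lin(\ell E_k) - \lin(\hat\ell E_k)
  = h_{k-1} \, \frac{(c \cdot \gb) \, \xi - c \cdot \ff}{(\ell \cdot \hh)(\hat\ell \cdot \hh)}
  .
\end{equation}
This is where the formulas~\eqref{eq:main} come from.
Next, the middle column of~$E_k$ is the cross product of the third and first rows of~$E_k^{-1}$,
that is, $\gb \wedge \ff = h_{k-1} \hh$.
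By Cauchy--Binet, for any $c$ and~$\hat c$ for which the denominators are nonzero,
\begin{equation}
  \label{eq:gap}
  \frac{\hat c \cdot \ff}{\hat c \cdot \gb} - \frac{c \cdot \ff}{c \cdot \gb}
  = h_{k-1} \, \frac{(c \wedge \hat c) \cdot \hh}{(c \cdot \gb)(\hat c \cdot \gb)}
  .
\end{equation}

The next lemma says that the constraints on the~$T_i$ express the ordering of the peakons.
Put $c_0 = (1,0,0)$ and $Z_{k,0} = f_{k+1}/g_{k+1} \ge 0$.

\begin{lemma}
  \label{lem:order}
  Let the $\sigma_i$ be as in~\eqref{eq:constraint-within},
  but allow the finite~$T_i$ with $i \ge 1$ to be any real numbers.
  Suppose that all $\ell_i \cdot \hh$ and $c_i \cdot \gb$ are positive,
  and define the $Z_{k,i}$ by~\eqref{eq:main}.
  Then, for $0 \le i < N_k$, we have $Z_{k,i} < Z_{k,i+1}$ if and only if $T_i < T_{i+1}$.
  Moreover, for $k<G$, we have $Z_{k+1,N_{k+1}} < Z_{k,1}$ if and only if \eqref{eq:constraint-between} holds for this~$k$.
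\end{lemma}

\begin{proof}
  We have $(1,T_i,S_i) \wedge (0,1,\sigma_i) = \ell_i$ and, when $T_{i+1}$ is finite,
  \begin{equation*}
    (1,T_{i+1},S_{i+1}) = (1,T_i,S_i) + (T_{i+1} - T_i) \, (0,1,\sigma_i)
    .
  \end{equation*}
  By~\eqref{eq:c}, $c_i \wedge c_{i+1}$ is thus a positive multiple of $(T_{i+1} - T_i) \, \ell_i$,
  or of~$\ell_i$ if $T_{i+1} = \infty$. The first claim follows from~\eqref{eq:gap}.

  For the second, let $\sigma = \sigma_{k+1,N_{k+1}-1}$ and $c = (1,\sigma,0)$.
  In terms of the vectors of group~$k$ we have $Z_{k+1,N_{k+1}} = (c \cdot \ff)/(c \cdot \gb)$,
  while $c_1$ is a positive multiple of $(1,T_1,0)$, or equals $(0,1,0)$ if $T_1 = \infty$.
  So $(c \wedge c_1) \cdot \hh$ is a positive multiple of $(T_1 - \sigma) h_k$, or of~$h_k$, respectively,
  and \eqref{eq:gap} applies again.
\end{proof}

\subsection{Why the formulas give solutions}
\label{sec:existence}

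\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
  The vectors $\ell_i$ and~$c_i$ have nonnegative entries.
  By \eqref{eq:positivity}, \eqref{eq:ell} and~\eqref{eq:c},
  all $\ell_i \cdot \hh$ and $c_i \cdot \gb$ are positive for all~$t$
  (for $k=G$, where $h_k=0$, because $\sigma_0 > 0$).
  So the $W_{k,i}$ are positive, and by Lemma~\ref{lem:order} the $Z_{k,i}$ are positive and correctly ordered.
  Thus we have a configuration.

  Let $w_{k,i} = \lin(\ell_i E_k)$. The functions $w_{k,i}$ and~$w_k$ satisfy~\eqref{eq:edges-jump}
  by~\eqref{eq:difference}.
  They satisfy~\eqref{eq:edges-match} since $\ell_0 = (1,0,0)$ for $k<G$ and $\ell_N = (0,0,1)$ for $k>1$,
  and they satisfy~\eqref{eq:edges-ends} by~\eqref{eq:ends}.
  So they are the edges of the configuration,
  and Lemmas \ref{lem:riccati} and~\ref{lem:matrix}(b) show that the ODEs hold.
\end{proof}

\subsection{How to recover the spectral data}

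\begin{lemma}
  \label{lem:bijection}
  The map from spectral data to $(h_k, g_{k+2})_{k=1}^{G-1} \in \R_+^{2G-2}$ is a bijection.
\end{lemma}

\begin{proof}
  We use induction on~$G$, starting from the empty statement for $G=1$.
  Suppose that $G$ is even; for odd~$G$, exchange the roles of $(\lambda,a)$ and $(\mu,b)$.
  Then $\nu_k = (\lceil k/2 \rceil, \lfloor k/2 \rfloor)$, $h_1 = \sum a_n$ and $g_3 = \sum \lambda_n a_n$.
  Define starred data by
  \begin{equation}
    \label{eq:step}
    \omega(z) = \sum_{n=1}^{A} \frac{\lambda_n a_n}{z + \lambda_n}
    ,\qquad
    \frac{1}{\omega(z)} = \frac{1}{h_1} + \frac{z}{g_3} + \sum_{n=1}^{A-1} \frac{a_n^* \, z}{z + \lambda_n^*}
    ,
  \end{equation}
  together with $\mu_n^* = \mu_n$ and $b_n^* = \omega(\mu_n) \, b_n$.
  The function $\omega$ decreases between its poles, with one simple zero $-\lambda_n^*$ in each gap.
  The residue $-\lambda_n^* a_n^*$ of $1/\omega$ there is negative, so $a_n^* > 0$.
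  Conversely, for any positive $h_1$, $g_3$, $a_n^*$ and distinct positive~$\lambda_n^*$,
  the second expression in~\eqref{eq:step} increases between its poles,
  tends to $-\infty$ at $-\infty$, and is positive at~$0$.
  It therefore has $A$ simple negative zeros, and its reciprocal has the form of~$\omega$, with all $a_n > 0$.
  So spectral data for~$G$ correspond bijectively to
  pairs $(h_1,g_3) \in \R_+^2$ together with starred spectral data for $G-1$.

  To see how the sums~\eqref{eq:J} transform, put
  \begin{equation*}
    \Sigma_i(P) = \sum_{\abs{I} = i} \frac{\Delta_I^2 \, \lambda_I a_I}{\prod_{n \in I, \, z \in P} (z + \lambda_n)}
  \end{equation*}
  for a finite set $P \subset [0,\infty)$. We claim that
  \begin{equation}
    \label{eq:Sigma}
    \Sigma_i(P) = g_3^{2i-1-\abs{P}} \; \Sigma^*_{i-1}(P) \prod_{z \in P} \omega(z)
    ,\qquad
    1 \le i \le A
    ,\quad
    \abs{P} \le 2i-1
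    .
  \end{equation}
  Indeed, by~\eqref{eq:step}, the kernel $K(z,\zeta) = \sum_n \lambda_n a_n / \bigl( (z + \lambda_n)(\zeta + \lambda_n) \bigr)$ satisfies
  \begin{equation*}
    K(z,\zeta) = \frac{\omega(\zeta) - \omega(z)}{z - \zeta}
    = \omega(z) \, \omega(\zeta) \Bigl( \frac{1}{g_3} + K^*(z,\zeta) \Bigr)
    .
  \end{equation*}
  For a set $P = \{ z_1, \dots, z_i, \zeta_1, \dots, \zeta_{i-1} \}$ of $2i-1$ points,
  this gives an identity between $i \times i$ determinants with rows indexed by~$m$:
  \begin{equation*}
    \det \bigl[ \, \omega(z_m) \bigm| K(z_m, \zeta_n) \, \bigr]
    = \det \bigl[ \, 1 \bigm| K^*(z_m, \zeta_n) \, \bigr] \prod_{z \in P} \omega(z)
    .
  \end{equation*}
  By Cauchy--Binet, these two determinants are
  \begin{equation*}
    \sum_{\abs{I} = i} \lambda_I a_I
    \det \Bigl[ \tfrac{1}{z + \lambda} \Bigr] \det \Bigl[ 1 \Bigm| \tfrac{1}{\lambda + \zeta} \Bigr]
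    \qquad\text{and}\qquad
    \sum_{\abs{I} = i-1} \lambda^*_I a^*_I
    \det \Bigl[ 1 \Bigm| \tfrac{1}{z + \lambda^*} \Bigr] \det \Bigl[ \tfrac{1}{\lambda^* + \zeta} \Bigr]
    ,
  \end{equation*}
  where $\lambda$ and $\lambda^*$ run over the values indexed by~$I$.
  Cauchy's determinant $\det[1/(\alpha_m + \beta_n)]$ equals
  $\pm \Delta(\alpha) \Delta(\beta) / \prod (\alpha_m + \beta_n)$, with a sign depending only on the size.
  The same holds with one $\beta$ fewer and a column of ones (let that $\beta$ tend to infinity).
  So the two sums are $\pm \Delta(z) \Delta(\zeta)$ times the positive numbers $\Sigma_i(P)$ and $\Sigma^*_{i-1}(P)$.
  This proves~\eqref{eq:Sigma} for $\abs{P} = 2i-1$.
  To remove a point~$z$ from~$P$, multiply by~$z^i$ and let $z \to \infty$, using $z \, \omega(z) \to g_3$.

  Now take $P = \{ \mu_n : n \in J \}$ if $r=1$, and adjoin the point~$0$ if $r=0$.
  Multiplying~\eqref{eq:Sigma} by $\widetilde\Delta_J^2 \, \mu_J^s b_J$ and summing over $\abs{J} = j$, we get
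  \begin{equation*}
    \J^{rs}_{ij} = h_1^{1-r} \, g_3^{2i-2-j+r} \, (\J^*)^{rs}_{i-1,j}
    \qquad\text{if $r \in \{0,1\}$ and $j+1-r \le 2i-1$.}
  \end{equation*}
  This covers $h_k$ and $g_{k+2}$ for $2 \le k \le G-1$,
  since there $j \le i$, and $j = i-1$ whenever $r=0$.
  Thus $h_k/h^*_{k-1}$ and $g_{k+2}/g^*_{k+1}$ are monomials in $h_1$ and~$g_3$,
  and the lemma for~$G$ follows from the lemma for $G-1$.
\end{proof}

\begin{lemma}
  \label{lem:spectral}
  For any configuration, there are unique spectral data such that $w_k = \bar w_k$ for $0 \le k \le G-1$.
\end{lemma}

\begin{proof}
  For $2 \le k \le G-1$, summing~\eqref{eq:edges-jump} gives
  $\bar w_k - \bar w_{k-2} = \bar W_k (\xi - \bar Z_k)$,
  where $\bar W_k = \sum_i W_{k,i}$ and $\bar Z_k$ is a weighted mean of the~$Z_{k,i}$.
  (These describe the effective amplitude and position of the group.)
  Hence $\bar Z_2 > \dots > \bar Z_{G-1} > \bar Z_G := 0$.
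  Also $\bar w_1' = \sum_i W_{1,i}$ and $\bar w_{G-2}(0) = \sum_i W_{G,i} Z_{G,i}$ are positive.

  For any spectral data, \eqref{eq:difference} and~\eqref{eq:gap} give, for the same~$k$,
  \begin{equation}
    \label{eq:skeleton}
    w_k - w_{k-2} = \frac{h_{k-1} g_k}{h_k h_{k-2}} \Bigl( \xi - \frac{f_k}{g_k} \Bigr)
    ,\qquad
    \frac{f_k}{g_k} - \frac{f_{k+1}}{g_{k+1}} = \frac{h_{k-1} h_k}{g_k g_{k+1}}
    ,
  \end{equation}
  where $f_G = 0$.
  The sequence $w_0, \dots, w_{G-1}$ is determined by the differences $w_k - w_{k-2}$,
  the slopes of $w_0$ and~$w_1$, and the values of $w_{G-2}$ and $w_{G-1}$ at~$0$.
  Reading off the last four from~\eqref{eq:ends}, we see that $w_k = \bar w_k$ for all~$k$ if and only if
  \begin{equation*}
    \frac{1}{h_1} = \bar w_1'
    ,\qquad
    \frac{h_{k-1} g_k}{h_k h_{k-2}} = \bar W_k
    ,\qquad
    \frac{h_{k-1} h_k}{g_k g_{k+1}} = \bar Z_k - \bar Z_{k+1}
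    ,\qquad
    \frac{h_{G-1}^2}{h_{G-2} \, g_{G+1}} = \bar w_{G-2}(0)
    ,
  \end{equation*}
  with $2 \le k \le G-1$ in the middle two equations.
  Starting from $h_0 = g_2 = 1$, these equations determine unique positive values of
  $h_1$, then of $h_k$ and $g_{k+1}$ for $k = 2, \dots, G-1$ in turn, and finally of~$g_{G+1}$.
  Now apply Lemma~\ref{lem:bijection}.
\end{proof}

\subsection{How to recover the internal parameters}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
  Let a configuration be given. By Section~\ref{sec:existence}, any parameters which produce it satisfy
  \begin{equation}
    \label{eq:recover}
    w_k = \bar w_k
    ,\qquad
    \lin(\ell_i E_k) = \bar w_{k,i}
    .
  \end{equation}
  The first condition determines the spectral data, by Lemma~\ref{lem:spectral}.
  The second determines each $\ell_i$ up to a positive factor, which is fixed by~\eqref{eq:ell}.
  This proves uniqueness.

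  For existence, we use~\eqref{eq:recover} as a definition.
  Take the spectral data from Lemma~\ref{lem:spectral}, fix a group~$k$, and let
  \begin{equation*}
    \ell_i = \bigl( \bar w_{k,i}', \, 1, \, \bar w_{k,i}(0) \bigr) \, E_k^{-1}
    ,\qquad
    0 \le i \le N
    ,
  \end{equation*}
  so that $\ell_i \cdot \hh = h_{k-1} > 0$.
  By \eqref{eq:positivity} and~\eqref{eq:skeleton},
  $f_{k+1}/g_{k+1}$ is either $\bar Z_{k+1}$ or~$0$,
  and either $f_{k-1}/g_{k-1} = \bar Z_{k-1}$ or $g_{k-1} = 0 < f_{k-1}$. In every case,
  \begin{equation}
    \label{eq:between}
    Z_0 < Z_1
    ,\qquad
    f_{k-1} - g_{k-1} Z_i > 0 \quad (1 \le i \le N)
    .
  \end{equation}

  \emph{The $\ell_i$ can be scaled to the form~\eqref{eq:ell}.}
  If $k > 1$, then $\bar w_{k,N} = w_{k-2}$, so $\ell_N$ is a positive multiple of $(0,0,1)$.
  If $k=1$, then $\bar w_{k,N}' = 0$, so the first entry of~$\ell_N$ is zero by~\eqref{eq:ends},
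  and its second entry is $\ell_N \cdot \hh > 0$.
  By \eqref{eq:edges-jump}, \eqref{eq:inverse} and~\eqref{eq:between},
  the first entry of $\ell_{i-1} - \ell_i$ is $W_i (f_{k-1} - g_{k-1} Z_i)/h_{k-1} > 0$.
  So $\ell_0, \dots, \ell_{N-1}$ have positive first entries.
  After rescaling by positive factors, the $\ell_i$ therefore have the form~\eqref{eq:ell},
  for some real numbers $\sigma_i$, $R_i$ and (if $k=1$)~$T_N$.
  If $k < G$, then $\bar w_{k,0} = w_k$ gives $\sigma_0 = R_0 = 0$.
  If $k = G$, then $\bar w_{k,0}(0) = 0$ and~\eqref{eq:ends} give $R_0 = 0$,
  and then $\ell_0 \cdot \hh > 0$ gives $\sigma_0 > 0$.

  Comparing \eqref{eq:edges-jump} with~\eqref{eq:difference}, we see that
  the configuration is given by~\eqref{eq:main} with $c_i = \ell_{i-1} \wedge \ell_i$,
  and that $c_i \cdot \gb > 0$. It remains to check the constraints.

  \emph{The $\sigma_i$ increase.}
  Let $1 \le i < N$. If $k=1$, then $\sigma_i - \sigma_{i-1} = c_i \cdot \gb > 0$.
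  If $k>1$, then $\sigma_i - \sigma_{i-1} = \det(\ell_{i-1}, \ell_i, \ell_N)$.
  Since $\det E_k = 1$, this is a positive multiple of
  \begin{equation*}
    \begin{vmatrix}
      W_i & 0 & -W_i Z_i \\
      \bar w_{k,i}' & 1 & \bar w_{k,i}(0) \\
      \bar w_{k,N}' & 1 & \bar w_{k,N}(0)
    \end{vmatrix}
    = W_i \, (\bar w_{k,N} - \bar w_{k,i})(Z_i)
    = W_i \sum_{n=i+1}^{N} W_n (Z_n - Z_i)
    > 0
    .
  \end{equation*}

  \emph{The $T_i$ satisfy their constraints.}
  Put $T_i = (R_i - R_{i-1})/(\sigma_i - \sigma_{i-1})$ for $1 \le i < N$, and $T_N = \infty$ if $k>1$.
  The $\ell_i$ are then exactly those of Definition~\ref{def:ell}.
  The given peakons are correctly ordered, and $Z_0 < Z_1$ by~\eqref{eq:between},
  so Lemma~\ref{lem:order} gives $0 < T_1 < \dots < T_N$ and~\eqref{eq:constraint-between}.
  This proves~(b).

  Finally, the right-hand side of~\eqref{eq:ode} is smooth on the open set of configurations with a given ordering.
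  By (a), (b) and uniqueness for ODEs, every solution starting in that set
  coincides with one of the global solutions~\eqref{eq:main}.
\end{proof}

\end{document}
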